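# One illumination determines the fluorophores and the background in diffusive fluorescence ultrasound modulated optical tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fluorescence ultrasound modulated optical tomography (fUMOT) in the diffusive regime, in dimension $d\ge2$, when the background is unknown. We prove that the boundary photon currents of a single illumination determine the six optical coefficients and the three elasto-optical constants of the model, up to the obvious ambiguities. No smallness or spectral condition is imposed, and the photon densities may have critical points. If the constants and a layer near the boundary are known, the optical coefficients are determined with Lipschitz stability by one light spot and finitely many detectors on an arbitrarily small patch.

## 1. Introduction

Fluorescence optical tomography images dyes in tissue. The fluorophores absorb light at an excitation frequency and emit it at a lower one, and both kinds of light are recorded at the surface. The contrast is high, but scattering ruins the resolution. In fUMOT the tissue is perturbed by ultrasound during the measurement, in order to encode local information in the signal.

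We use the model of Li, Yang and Zhong [14], which builds on that of Bal and Schotland [7]. Let $\Omega\subset\mathbb R^d$ be the body and $g$ the illumination. The excitation and emission photon densities solve

$$-\nabla\cdot D_x^\epsilon\nabla u_\epsilon+(\sigma_{x,a}^\epsilon+\sigma_{x,f}^\epsilon)u_\epsilon=0\ \text{ in }\Omega,\qquad u_\epsilon=g\ \text{ on }\partial\Omega,\tag{1.1}$$

$$-\nabla\cdot D_m^\epsilon\nabla w_\epsilon+\sigma_{m,a}^\epsilon w_\epsilon=\eta\,\sigma_{x,f}^\epsilon u_\epsilon\ \text{ in }\Omega,\qquad w_\epsilon=0\ \text{ on }\partial\Omega.\tag{1.2}$$

Here $D_x,D_m$ and $\sigma_{x,a},\sigma_{m,a}$ are the diffusion and absorption coefficients of the background, $\sigma_{x,f}$ is the absorption of the fluorophores, and $\eta$ is their quantum efficiency. An acoustic wave $\psi(\mathbf x)=\cos(\mathbf k\cdot\mathbf x+\phi)$ of amplitude $\epsilon$ acts by

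$$D_\bullet^\epsilon=(1+\epsilon\gamma_\bullet\psi)D_\bullet,\qquad \sigma_{\bullet,a}^\epsilon=(1+\epsilon\beta_\bullet\psi)\sigma_{\bullet,a},\qquad \sigma_{x,f}^\epsilon=(1+\epsilon\beta_f\psi)\sigma_{x,f},$$

where $\bullet\in\{x,m\}$. The numbers $\gamma_\bullet=2n_\bullet-1$, $\beta_\bullet=2n_\bullet+1$ and $\beta_f=2n_f+1$ are given by the elasto-optical constants $n_x,n_m,n_f$. For one fixed $g$, the measurement is the pair of boundary currents

$$\Lambda^\epsilon(\mathbf k,\phi)=(j_x^\epsilon,j_m^\epsilon)=(D_x^\epsilon\partial_\nu u_\epsilon,\ D_m^\epsilon\partial_\nu w_\epsilon)|_{\partial\Omega},\qquad \mathbf k\in\mathbb R^d,\ \phi\in\{0,\pi/2\}.$$

We use only $\Lambda^0$ and $\partial_\epsilon\Lambda^\epsilon|_{\epsilon=0}$.

In [14], $\sigma_{x,f}$ and $\eta$ are recovered under sign conditions on a semilinear equation and a spectral condition on a Fredholm operator. The other four coefficients and the three constants must be supplied by other imaging methods. A known background is also assumed in the transport version [15] and in ultrasound modulated bioluminescence tomography [8]. For the latter, Yang and Yang [20] estimate the error caused by a wrong background.

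Without fluorescence, Ammari et al. [2] recover the absorption when the diffusion is known. Bal and Moskow [6] recover both coefficients, but locally, near generic media and with several well-chosen illuminations. Without ultrasound, even all stationary illuminations together cannot separate the two [4].

Our goal is to show that the measurement of [14] already contains the whole medium. Three ambiguities are built into the model:

- multiplying $(D_m,\sigma_{m,a})$ by a positive constant does not change $\Lambda^\epsilon$;
- $\eta$ plays no role where $\sigma_{x,f}=0$;
- if $n_f=n_x$, then (1.1)–(1.2) contain $\sigma_{x,a},\sigma_{x,f},\eta$ only through $\sigma_{x,a}+\sigma_{x,f}$ and $\eta\sigma_{x,f}$.

Theorem 3.1 says that there are no others, for smooth media with $n_x,n_m\ne1/2$ and any non-negative Morse function $g$. Theorem 4.1 gives Lipschitz stability, with a finite loss of derivatives, when the constants and a boundary layer are known. There $g$ may be a single spot, and finitely many detectors on any open patch suffice.

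The starting point is that every detector profile produces its own internal functional, whereas [14] uses one profile for each frequency. The boundary values of these functionals contain Dirichlet-to-Neumann maps, although the source is never changed. At the emission frequency this map is mixed with the fluorescence response. A transport equation along the gradient flow of $g$ separates the two up to finite rank, which turns out to be enough.

For stability we follow the pseudodifferential approach of [5, 13]. The problem is not elliptic at critical points of the photon densities. No choice of $g$ avoids them, since the emission density has an interior maximum. Proposition 4.2 provides an estimate that holds through such points.

Section 2 derives the internal data. Section 3 proves uniqueness and also recovers the lifetime of the fluorophores from time-resolved data. Section 4 proves stability.

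## 2. Internal data

Write
$$\sigma_x=\sigma_{x,a}+\sigma_{x,f},\qquad \sigma_m=\sigma_{m,a},\qquad \kappa=\eta\sigma_{x,f},\qquad b=\beta_x\sigma_{x,a}+\beta_f\sigma_{x,f}.$$
The following assumptions hold throughout.

- **A-1.** $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain with smooth connected boundary. The function $g\in C^\infty(\partial\Omega)$ is non-negative and not identically zero.
- **A-2.** The six coefficients are smooth on $\overline\Omega$, with $D_x,D_m,\sigma_{x,a},\sigma_{m,a}>0$, $\sigma_{x,f},\eta\ge0$ and $\kappa\not\equiv0$.
- **A-3.** $n_x,n_m\neq1/2$, that is, $\gamma_x\gamma_m\ne0$.

We omit $\epsilon$ when $\epsilon=0$. By the maximum principle and Hopf's lemma, $u,w>0$ in $\Omega$ and $j_m<0$ on $\partial\Omega$.

For a detector profile $h\in C^\infty(\partial\Omega)$, let $v_h,z_h,p_h$ solve
$$(-\nabla\cdot D_x\nabla+\sigma_x)v_h=0,\qquad(-\nabla\cdot D_m\nabla+\sigma_m)z_h=0,\qquad(-\nabla\cdot D_x\nabla+\sigma_x)p_h=\kappa z_h,$$
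with boundary values $h$, $h$ and $0$. Green's formula gives
$$\langle j_x^\epsilon-j_x,h\rangle=\epsilon\int_\Omega\psi\,(\gamma_xD_x\nabla u_\epsilon\cdot\nabla v_h+bu_\epsilon v_h),$$
$$\langle j_m^\epsilon,h\rangle=\epsilon\int_\Omega\psi\,(\gamma_mD_m\nabla w_\epsilon\cdot\nabla z_h+\beta_m\sigma_mw_\epsilon z_h)-\int_\Omega(1+\epsilon\beta_f\psi)\kappa u_\epsilon z_h.$$
Testing the equation for $\dot u=\partial_\epsilon u_\epsilon|_{\epsilon=0}$ with $p_h$ gives
$$\int_\Omega\kappa z_h\dot u=-\int_\Omega\psi\,(\gamma_xD_x\nabla u\cdot\nabla p_h+bup_h).$$
Hence $\partial_\epsilon\langle\Lambda^\epsilon,h\rangle|_{\epsilon=0}=(\int\psi Q_h,\int\psi S_h)$, where

$$\begin{aligned}Q_h&=\gamma_xD_x\nabla u\cdot\nabla v_h+buv_h,\\ S_h&=\gamma_mD_m\nabla w\cdot\nabla z_h+(\beta_m\sigma_mw-\beta_f\kappa u)z_h+\gamma_xD_x\nabla u\cdot\nabla p_h+bup_h.\end{aligned}\tag{2.1}$$

By Fourier inversion the measurement determines $Q_h,S_h\in C^\infty(\overline\Omega)$. The data of [14] are $Q_g$ and one $S_h$.

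We pass to Schrödinger form. Put $L_q=-\Delta+q$ and
$$\theta_\bullet=\tfrac12\log D_\bullet,\qquad q_\bullet=\sigma_\bullet/D_\bullet+\Delta\theta_\bullet+|\nabla\theta_\bullet|^2,\qquad K=\kappa/\sqrt{D_xD_m},$$
$$(U,V_h,P_h)=\sqrt{D_x}\,(u,v_h,p_h),\qquad (W,Z_h)=\sqrt{D_m}\,(w,z_h).$$
Then

$$L_{q_x}U=L_{q_x}V_h=0,\qquad L_{q_m}Z_h=0,\qquad L_{q_m}W=KU,\qquad L_{q_x}P_h=KZ_h,\tag{2.2}$$

$$Q_h=A_xV_h,\qquad S_h=A_mZ_h+A_xP_h,\qquad A_\bullet=F_\bullet\cdot\nabla+B_\bullet,\tag{2.3}$$

where

$$F_x=\gamma_x\sqrt{D_x}\,\nabla u=\gamma_x(\nabla U-U\nabla\theta_x),\qquad B_x=\frac{b}{D_x}U-F_x\cdot\nabla\theta_x,\tag{2.4}$$

$$F_m=\gamma_m\sqrt{D_m}\,\nabla w=\gamma_m(\nabla W-W\nabla\theta_m),\qquad B_m=\frac{\beta_m\sigma_m}{D_m}W-\beta_fKU-F_m\cdot\nabla\theta_m.\tag{2.5}$$

The equations for $u$ and $w$ read

$$\operatorname{div}F_x+F_x\cdot\nabla\theta_x=\gamma_x\frac{\sigma_x}{D_x}U,\qquad \operatorname{div}F_m+F_m\cdot\nabla\theta_m=\gamma_m\Big(\frac{\sigma_m}{D_m}W-KU\Big).\tag{2.6}$$

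Since $\beta_m=\gamma_m+2$, it follows that

$$(\beta_m-\beta_f)KU=B_m-\frac{\beta_m}{\gamma_m}\operatorname{div}F_m-\frac2{\gamma_m}F_m\cdot\nabla\theta_m.\tag{2.7}$$

For $q=q_x$ or $q_m$, zero is not a Dirichlet eigenvalue of $L_q$. We write $G_q$ for the Dirichlet inverse, $\mathcal P_q$ for the Poisson operator and $N_q=\partial_\nu\mathcal P_q$. Objects belonging to a second medium carry a tilde, and $\delta a=\tilde a-a$.

We need the Runge property in the following standard form; compare [3, 9]. Let $J^l_{\mathbf x}$ be the space of polynomials $Y$ of degree at most $l$ with $L_qY(\mathbf y)=O(|\mathbf y-\mathbf x|^{l-1})$. Its dimension is independent of $\mathbf x$ and $q$.

**Lemma 2.1.** *Let $\Gamma\subset\partial\Omega$ be open and non-empty, and let $\mathcal V=\mathcal P_qC_c^\infty(\Gamma)$.*

*(a) If $\Omega'\Subset\Omega$ and $\Omega\setminus\overline{\Omega'}$ is connected, every smooth solution of $L_qV=0$ in $\Omega$ is a limit in $L^2(\Omega')$ of elements of $\mathcal V$.*

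*(b) For $\mathbf x\in\Omega$, the Taylor polynomials of order $l$ at $\mathbf x$ of the elements of $\mathcal V$ fill $J_{\mathbf x}^l$.*

*Proof.* Let a distribution $\mu$, supported in $E=\overline{\Omega'}$ or in $E=\{\mathbf x\}$, annihilate $\mathcal V$. Then $G_q\mu$ has zero Cauchy data on $\Gamma$, so it vanishes outside $E$ by unique continuation. Thus $\mu=L_qG_q\mu$ annihilates all smooth solutions in $\Omega$, which proves (a).

If $E=\{\mathbf x\}$ and $\mu$ has order at most $l$, then $G_q\mu$ is supported at $\mathbf x$ and has order at most $l-2$. So $\mu$ annihilates $J^l_{\mathbf x}$, which proves (b). ∎

## 3. Reconstruction of the medium: uniqueness

**Theorem 3.1.** *Let $g$ be a Morse function on $\partial\Omega$. Suppose that two media have the same $\Lambda^0$ and the same $\partial_\epsilon\Lambda^\epsilon|_{\epsilon=0}$. Then there is a constant $c_0>0$ such that*
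$$(\tilde n_x,\tilde n_m,\tilde n_f)=(n_x,n_m,n_f),\qquad(\tilde D_x,\tilde\sigma_x,\tilde\kappa)=(D_x,\sigma_x,\kappa),\qquad(\tilde D_m,\tilde\sigma_{m,a})=c_0(D_m,\sigma_{m,a}).$$
*If $n_f\ne n_x$, then also $\tilde\sigma_{x,a}=\sigma_{x,a}$, $\tilde\sigma_{x,f}=\sigma_{x,f}$, and $\tilde\eta=\eta$ wherever $\sigma_{x,f}>0$.*

The condition on $g$ does not involve the medium. For instance, $g=e^{\omega\cdot\mathbf x}|_{\partial\Omega}$ satisfies it for almost every $\omega\in\mathbb R^d$. The proof rests on three lemmas.

### 3.1. Analysis at the boundary

We use two facts from the calculus of Boutet de Monvel [10]. First, $N_q$ is a classical pseudodifferential operator on $\partial\Omega$ with principal symbol $|\xi|$. Second, for $\varphi\in C^\infty(\overline\Omega)$ the operator

$$\mathcal P_{q_2}^*\varphi\mathcal P_{q_1}=-\partial_\nu G_{q_2}\varphi\mathcal P_{q_1}\tag{3.1}$$

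is classical of order $-1$, with principal symbol $\varphi/(2|\xi|)$. In particular, $N_{\tilde q}-N_q=\mathcal P_{\tilde q}^*\,\delta q\,\mathcal P_q$ has order $-1$.

Extend $\nu$ along the normals, and write a first order operator near $\partial\Omega$ as $A=F^\nu\partial_\nu+X+B$ with $X$ tangential. If $r=0$ on $\partial\Omega$, then $\partial_\nu^2r=\Delta r-(\operatorname{div}\nu)\partial_\nu r$ there. Hence on $\partial\Omega$

$$Ar=F^\nu\partial_\nu r,\qquad\partial_\nu(Ar)=(X+c)\partial_\nu r+F^\nu\Delta r,\tag{3.2}$$

with $c=\partial_\nu F^\nu+B-F^\nu\operatorname{div}\nu$. For the operators in (2.3) we have, on $\partial\Omega$,
$$X_x=\gamma_x\sqrt{D_x}\,\nabla_{\partial\Omega}g,\qquad X_m=0,\qquad F_m^\nu\neq0.$$

**Lemma 3.2.** *Let $X$ be a smooth nowhere vanishing multiple of $\nabla_{\partial\Omega}g$, let $c\in C^\infty(\partial\Omega)$, and let $\mathcal N=\{a\in C^\infty(\partial\Omega):(X+c)a=0\}$. If $\mathbf y_0$ is a non-degenerate local maximum of $g$, the elements of a subspace of finite codimension in $\mathcal N$ vanish on a fixed neighbourhood of $\mathbf y_0$. If $g$ is a Morse function, then $\dim\mathcal N<\infty$.*

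*Proof.* After division we may assume $X=\nabla_{\partial\Omega}g$. Let $\Phi_t$ be its flow. There is $\lambda>0$ such that $|\Phi_t\mathbf y-\mathbf y_0|\le C_{\mathbf y}e^{-\lambda t}$ for all $\mathbf y$ in the basin of attraction of $\mathbf y_0$. For $a\in\mathcal N$ we have
$$|a(\mathbf y)|\le e^{t\|c\|_\infty}|a(\Phi_t\mathbf y)|.$$
So $a$ vanishes on the basin if it vanishes at $\mathbf y_0$ to an order greater than $\|c\|_\infty/\lambda$. This is a finite number of linear conditions.

A Morse function has finitely many local maxima. The union of their basins is dense, because the stable manifolds of the other critical points have positive codimension. ∎

The next lemma separates the local terms in the data from the nonlocal ones.

**Lemma 3.3.** *Let $A_1,A_2,A'$ be first order operators with smooth real coefficients. For $i=1,2$, let $r_i(f)\in C^\infty(\overline\Omega)$ depend linearly on $f\in C^\infty(\partial\Omega)$. Assume that on $\partial\Omega$*

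- *$r_i(f)=0$, and $\Delta r_i(f)=m_if$ for a smooth function $m_i$;*
- *$R_if=\partial_\nu r_i(f)$ defines a classical operator of order $-1$ whose principal symbol is even in $\xi$.*

*If $A_1r_1(f)+A_2r_2(f)+A'\mathcal P_qf=0$ in $\Omega$ for all $f$, then*

$$F_1^\nu R_1+F_2^\nu R_2=0,\qquad(X_1+c_1)R_1+(X_2+c_2)R_2=0.\tag{3.3}$$

*Proof.* Restriction to the boundary gives
$$F_1^\nu R_1+F_2^\nu R_2+F'^{\nu}N_q+X'+B'=0.$$
The symbol of order one is $F'^\nu|\xi|+iX'\cdot\xi$, so $F'=0$ on $\partial\Omega$. The symbol of order zero then gives $B'=0$ on $\partial\Omega$. This proves the first identity.

Since the coefficients of $A'$ vanish on $\partial\Omega$, the normal derivative of the hypothesis has, by (3.2), the form
$$(X_1+c_1)R_1+(X_2+c_2)R_2+aN_q+X''+m=0,$$
with functions $a,m$ and a vector field $X''$. As before, $a=0$ and $X''=0$. The symbol of order zero of the first two terms is odd in $\xi$, whereas $m$ is even. Hence $m=0$. ∎

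If $X_1=0$ and $F_1^\nu$ has no zeros, (3.3) becomes

$$R_1=-(F_2^\nu/F_1^\nu)R_2,\qquad(X_2+c)R_2=0,\qquad c=c_2-c_1F_2^\nu/F_1^\nu.\tag{3.4}$$

### 3.2. Forms of finite rank

The following lemma is related to Luecking's theorem on Toeplitz operators of finite rank and its extensions, surveyed in [17]. For the difference of two Dirichlet-to-Neumann maps, and for its linearization, the statement appears in [21]. We need an arbitrary weight together with two potentials, so we give a proof. It uses the special solutions of Sylvester and Uhlmann [19] and of Bukhgeim [11], the latter with Morse phases as in [12].

**Lemma 3.4.** *Let $q_1,q_2\in C^\infty(\overline\Omega)$, and let $\varphi$ be Lipschitz on $\overline\Omega$ and zero on $\partial\Omega$. If the bilinear form $\int_\Omega\varphi V_1V_2$, on solutions $V_i\in C^\infty(\overline\Omega)$ of $L_{q_i}V_i=0$, has finite rank, then $\varphi=0$.*

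*Proof.* Extend $\varphi$ by zero, and extend each $q_i$ smoothly with compact support in a ball $\mathcal B\supset\overline\Omega$. Suppose $\varphi\ne0$. For every $n$ we construct an invertible $n\times n$ matrix of values of the form.

*Case $d\ge3$.* By [19], if $\zeta\in\mathbb C^d$ satisfies $\zeta\cdot\zeta=0$ and $|\zeta|$ is large, there are solutions $e^{\zeta\cdot\mathbf x}(1+r)$ in $\mathcal B$ with $\|r\|_{L^2(\mathcal B)}=O(|\zeta|^{-1})$.

Since $\hat\varphi\neq0$ on an open set, we can choose pairwise non-parallel vectors $k_1,\dots,k_n$, in one plane through the origin, with $\hat\varphi(k_j)\neq0$. Let $e$ be a unit vector orthogonal to this plane, and let $l_j$ be a unit vector in it orthogonal to $k_j$. For large $\rho$ put
$$\zeta_j^\pm=\pm\rho e-\tfrac i2k_j\pm i\big(\rho^2-|k_j|^2/4\big)^{1/2}l_j.$$
Then $\zeta_j^\pm\cdot\zeta_j^\pm=0$ and $\zeta_j^++\zeta_j^-=-ik_j$. For $j\ne k$, the vector $\zeta_j^++\zeta_k^-$ is imaginary and tends to infinity with $\rho$. Use $\zeta_j^+$ for $q_1$ and $\zeta_k^-$ for $q_2$. By the Riemann–Lebesgue lemma the resulting matrix tends to $\operatorname{diag}(\hat\varphi(k_j))$.

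*Case $d=2$.* Identify $\mathbb R^2$ with $\mathbb C$ and choose distinct points $z_1,\dots,z_n$ with $\varphi(z_j)\ne0$. Let $\Phi$ be a polynomial with $\Phi'=\prod(z-z_j)$, and put $E=e^{\rho(\Phi-\bar\Phi)}$, so that $|E|=1$. For a compactly supported Lipschitz function $f$ we claim that, as $\rho\to\infty$,

$$\|Ef\|_{H^{-1}}=O(\rho^{-2/3}),\qquad\rho\int Ef=\sum_lC_lE(z_l)f(z_l)+o(1),\tag{3.5}$$

with constants $C_l\neq0$.

For the first claim, cut $f$ off at distance $\rho^{-1/2}$ from the $z_l$. The near part is $O(\rho^{-2/3})$ in $L^{3/2}\subset H^{-1}$. For the far part $f_1$, write
$$\rho Ef_1=\partial(Ef_1/\Phi')-E\,\partial(f_1/\Phi').$$
Here $\|f_1/\Phi'\|_{L^2}=O(\sqrt{\log\rho})$ and $\|\partial(f_1/\Phi')\|_{L^{3/2}}=O(\rho^{1/3})$, which gives the bound.

The second claim is the stationary phase formula when $f$ is smooth. So we may assume that $f$ vanishes at the $z_l$. Then $f/\Phi'\in W^{1,1}$, and one integration by parts and the Riemann–Lebesgue lemma finish the argument.

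Let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms on $\mathcal B$. For a polynomial $a(z)$, the function $e^{\rho\Phi}(a+r)$ solves $L_{q_1}V=0$ in $\mathcal B$ if
$$r=\tfrac14\bar\partial^{-1}\big[\bar E\,\partial^{-1}\big(Eq_1(a+r)\big)\big].$$
The operator acting on $r$ on the right tends to zero in norm on $L^2(\mathcal B)$, because $\partial^{-1}$ is compact and $\bar\partial^{-1}\bar E\to0$ strongly. So there is a solution, and (3.5) gives $\|r\|_{H^1(\mathcal B)}=O(\rho^{-2/3})$. Exchanging $\partial$ and $\bar\partial$ gives solutions $e^{-\rho\bar\Phi}(\bar a+r')$ of $L_{q_2}V=0$ with the same bound.

Take polynomials $a_j$ with $a_j(z_l)=\delta_{jl}$. By (3.5), the terms containing $r$ or $r'$ contribute $O(\rho^{-4/3})$ to the form. Hence $\rho$ times the matrix equals $\operatorname{diag}(C_jE(z_j)\varphi(z_j))+o(1)$. ∎

If $\varphi\in C^\infty(\overline\Omega)$ and the operator (3.1) has finite rank, its principal symbol vanishes. Then $\varphi=0$ on $\partial\Omega$, and Lemma 3.4 gives $\varphi=0$ in $\Omega$.

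### 3.3. Proof of Theorem 3.1

The two media have the same $j_x$, $j_m$, $Q_h$ and $S_h$.

*Step 1: the excitation frequency.* The operator $h\mapsto Q_h|_{\partial\Omega}$ has principal symbol
$$\gamma_x\big(j_x|\xi|+iD_x\nabla_{\partial\Omega}g\cdot\xi\big).$$
Since $\int_{\partial\Omega}j_x=\int_\Omega\sigma_xu>0$, we get $\tilde\gamma_x=\gamma_x$. Since $g$ has finitely many critical points, we then get $\tilde D_x=D_x$ on $\partial\Omega$.

Put $f=\sqrt{D_x}\,h$ and $r_1(f)=\mathcal P_{\tilde q_x}f-\mathcal P_{q_x}f$. Equality of the $Q_h$ reads
$$\tilde A_xr_1(f)+\delta A_x\mathcal P_{q_x}f=0.$$
Lemma 3.3 applies with $r_2=0$ and $R_1=\mathcal P_{\tilde q_x}^*\delta q_x\mathcal P_{q_x}$, and gives $(\tilde X_x+c)R_1=0$. By Lemma 3.2, $R_1$ has finite rank. By Lemma 3.4, $\delta q_x=0$.

Consequently $\tilde U=U$, and $\delta A_x$ annihilates all solutions. Lemma 2.1(b) with $l=1$ gives $\delta A_x=0$. Since $U>0$ in $\Omega$, (2.4) gives $\nabla\delta\theta_x=0$. Hence $\tilde D_x=D_x$, and then $\tilde\sigma_x=\sigma_x$ and $\tilde b=b$.

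*Step 2: $D_m$ on the boundary.* With $f=\sqrt{D_m}\,h$,
$$S_h|_{\partial\Omega}=\big(F_m^\nu N_{q_m}+B_m-F_x^\nu\mathcal P_{q_x}^*K\mathcal P_{q_m}\big)f.$$
As an operator on $h$, this has principal symbol $\gamma_mj_m|\xi|$. So $\tilde\gamma_m=\gamma_m$.

Let $\lambda=(\tilde D_m/D_m)^{1/2}|_{\partial\Omega}$. Then $\lambda\tilde F_m^\nu=F_m^\nu$, and equality of the data shows that
$$F_m^\nu\,\lambda^{-1}[N_{\tilde q_m},\lambda]+\lambda\tilde B_m-B_m$$
has order $-1$. The odd part of its symbol of order zero is $-iF_m^\nu\,\xi\cdot\nabla_{\partial\Omega}\lambda/(\lambda|\xi|)$. Hence $\lambda$ is constant. Dividing $(\tilde D_m,\tilde\sigma_m)$ by $c_0=\lambda^2$ does not change the data, so we may assume $\lambda=1$.

*Step 3: the emission frequency.* Put $r_1(f)=\delta Z_h$ and $r_2(f)=\delta P_h$. Equality of the $S_h$ reads
$$\tilde A_mr_1(f)+A_xr_2(f)+\delta A_m\mathcal P_{q_m}f=0.$$
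On $\partial\Omega$ we have $\Delta r_1=\delta q_m\,f$ and $\Delta r_2=-\delta K\,f$. Moreover
$$R_1=\mathcal P_{\tilde q_m}^*\delta q_m\mathcal P_{q_m},\qquad R_2=\mathcal P_{q_x}^*K\mathcal P_{q_m}-\mathcal P_{q_x}^*\tilde K\mathcal P_{\tilde q_m}$$
have order $-1$ and even principal symbols. So Lemma 3.3 applies and (3.4) holds.

By Lemma 3.2, both $R_2$ and $R_1$ have finite rank. Lemma 3.4 gives $\delta q_m=0$. Then $R_2=-\mathcal P_{q_x}^*\delta K\mathcal P_{q_m}$, and the same lemma gives $\delta K=0$.

By (2.2), the two media now have the same $W$, $Z_h$ and $P_h$. As in Step 1, $\delta A_m=0$. Since $W>0$ in $\Omega$, (2.5) gives $\tilde D_m=D_m$. Hence $\tilde\sigma_m=\sigma_m$ and $\tilde\kappa=\kappa$. Since $KU\not\equiv0$, (2.7) gives $\tilde\beta_f=\beta_f$.

Finally, $b=\beta_x\sigma_x+(\beta_f-\beta_x)\sigma_{x,f}$ determines $\sigma_{x,f}$ when $n_f\ne n_x$. ∎

### 3.4. The lifetime

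The fluorescence lifetime $\tau$ is absent from (1.1)–(1.2), which arise by integrating a time-dependent system over time [14]. Let $\tau>0$ be smooth and unaffected by the ultrasound. Multiply that system by the time variable before integrating. The first temporal moments $u^1_\epsilon,w^1_\epsilon$ of the densities then satisfy
$$(-\nabla\cdot D_m^\epsilon\nabla+\sigma_{m,a}^\epsilon)w^1_\epsilon=c^{-1}w_\epsilon+\eta\sigma_{x,f}^\epsilon(u_\epsilon^1+\tau u_\epsilon),\qquad w_\epsilon^1|_{\partial\Omega}=0.$$
Here $c$ is the known speed of light, and $u^1_\epsilon$ depends only on the light pulse and the coefficients of (1.1).

**Corollary 3.5.** *In Theorem 3.1, suppose also that $\tilde D_m=D_m$ at one point, and that for the same pulse the currents $D_m^\epsilon\partial_\nu w^1_\epsilon$ of the two media agree to first order in $\epsilon$. Then $\tilde\tau=\tau$ wherever $\kappa>0$.*

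*Proof.* By Theorem 3.1, $\delta w_\epsilon^1$ solves (1.2) with $\kappa$ replaced by $\kappa\,\delta\tau$. The derivation of (2.3) did not use the sign of $\kappa$. It gives
$$A'Z_h+A_xG_{q_x}(K\,\delta\tau\,Z_h)=0$$
for all $h$, with some first order operator $A'$. By Lemmas 3.3 and 3.2, $\mathcal P_{q_x}^*K\delta\tau\,\mathcal P_{q_m}$ has finite rank. Lemma 3.4 gives $K\delta\tau=0$. ∎

## 4. Reconstruction of the medium: stability

In this section $g$ need not be a Morse function. We assume only that it has a non-degenerate local maximum $\mathbf y_0$, so it may be a bump with small support.

Let $\Gamma\subset\partial\Omega$ be open and non-empty. Let $h_1,h_2,\dots\in C_c^\infty(\Gamma)$ span a subspace $\mathcal H$ that is dense in $C_c^\infty(\Gamma)$ for the $C^\infty$ topology. Fix an integer $s>d/2+1$. The distance between the data of two media on the first $N$ detectors is
$$\mathcal D_N=\sum_{j\le N}\Big(\|\delta Q_{h_j}\|_{H^{s+11}(\Omega)}+\|\delta S_{h_j}\|_{H^{s+6}(\Omega)}+|\langle\delta j_x,h_j\rangle|+|\langle\delta j_m,h_j\rangle|\Big).$$

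**Theorem 4.1.** *Fix elasto-optical constants with $n_f\notin\{n_x,n_m\}$. Let $\mathfrak M$ be a set of media satisfying A-2 that is compact in $C^\infty(\overline\Omega)$, and whose members coincide in a fixed neighbourhood of $\partial\Omega$. Then there are $N$ and $C$ such that any two media in $\mathfrak M$ satisfy*
$$\big\|(\delta D_x,\delta\sigma_{x,a},\delta\sigma_{x,f},\delta D_m,\delta\sigma_{m,a},\delta\kappa)\big\|_{H^s(\Omega)}\le C\,\mathcal D_N.$$

The same bound follows for $\eta=\kappa/\sigma_{x,f}$ on any open set where $\sigma_{x,f}$ is uniformly bounded below. Interpolation gives Hölder stability in every $C^l$ norm, with every exponent below one, in terms of the $L^2$ version of $\mathcal D_N$. By Plancherel's theorem, the $L^2$ norms of $\delta Q_h$ and $\delta S_h$ are equivalent to those of the recorded signals as functions of $\mathbf k$.

We first prove the estimate modulo compact terms. We then remove those terms by a compactness argument of the kind used in [1, 18].

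Choose $d_0>0$ so small that the layer $\mathcal C=\{\mathbf x\in\Omega:\operatorname{dist}(\mathbf x,\partial\Omega)<d_0\}$ is connected, and that differences of coefficients are supported in $\overline{\Omega_2}$, where $\Omega_i=\{\mathbf x\in\Omega:\operatorname{dist}(\mathbf x,\partial\Omega)>i\,d_0\}$. We write $\|\cdot\|_t$ for the norm of $H^t(\Omega_1)$. Constants implicit in $\lesssim$ are uniform over $\mathfrak M$.

### 4.1. An estimate through the critical points

By Lemma 2.1(b) and compactness there is $N_0$ with the following property. For every medium in $\mathfrak M$ and every $\mathbf x\in\overline{\Omega_1}$, the Taylor polynomials of $V_{h_1},\dots,V_{h_{N_0}}$ span $J_{\mathbf x}^l$ for $l\le4$, and likewise for the $Z_{h_j}$.

If $Y$ is a homogeneous harmonic polynomial of degree $k\le3$, then $Y(\cdot-\mathbf x)\in J_{\mathbf x}^{k+1}$. The pseudo-inverse of a smooth matrix of constant rank is smooth. So there are functions $c_j^Y$, linear in $Y$ and uniformly bounded in $C^\infty$, with

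$$\sum_{j\le N_0}c_j^Y(\mathbf x)V_{h_j}(\mathbf y)=Y(\mathbf y-\mathbf x)+O(|\mathbf y-\mathbf x|^{k+2}).\tag{4.1}$$

The same construction applies to the $Z_{h_j}$.

Let $\mathcal A$ be a pseudodifferential operator inside $\Omega$ with left symbol

$$(iF(\mathbf x)\cdot\xi+B(\mathbf x))|\xi|^{-2}\mod S^{-3}.\tag{4.2}$$

Since $G_q$ has symbol $|\xi|^{-2}$ modulo $S^{-4}$, the operator $(F\cdot\nabla+B)G_q$ is an example. For smooth $\varphi$ supported in $\overline{\Omega_2}$ put
$$T_Y\varphi=\sum_jc_j^Y\mathcal A(V_{h_j}\varphi).$$
We write $\|T_k\varphi\|_t$ for the sum of $\|T_Y\varphi\|_t$ over a basis of the homogeneous harmonic polynomials of degree $k$. Symbols are computed for $|\xi|\ge1$ and near $\overline{\Omega_2}$. Cutting off elsewhere produces only smoothing terms.

The amplitude of $T_Y$ is the product of (4.1) and (4.2). Its left symbol is therefore
$$Y(-i\partial_\xi)\big[(iF\cdot\xi+B)|\xi|^{-2}\big]\mod S^{-k-3}.$$
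The leading part has order $-k-1$ and is linear in $F$, so

$$\|T_k\varphi\|_{t+k+1}\lesssim\|F\varphi\|_t+\|\varphi\|_{t-1}\lesssim\|\varphi\|_t.\tag{4.3}$$

Call $\zeta\in\mathbb C^d$ null if $\zeta\cdot\zeta=0$, and let $R_\xi=I-2\xi\otimes\xi/|\xi|^2$. For null $\zeta$ and $k\geq1$, let $T_{k,\zeta}$ correspond to $Y=(\zeta\cdot\mathbf y)^k/k!$. Since $(\zeta\cdot\partial_\xi)(\zeta\cdot\xi)=0$, its symbol modulo $S^{-k-3}$ is

$$t_{k,\zeta}=\frac{(2i\zeta\cdot\xi)^{k-1}}{|\xi|^{2k}}\Big(F\cdot R_\xi\zeta+\frac{2i\zeta\cdot\xi}{|\xi|^2}B\Big).\tag{4.4}$$

**Proposition 4.2.** *Suppose that $F,B$ are real, and that at every zero of $F$ in $\overline{\Omega_2}$ the Jacobian matrix $\nabla F$ is symmetric and $(\nabla F,B)\ne0$. Then for $t\geq1$*

$$\|F\varphi\|_t\lesssim\|T_2\varphi\|_{t+3}+\|\varphi\|_{t-1},\tag{4.5}$$

$$\|\varphi\|_t\lesssim\|T_2\varphi\|_{t+17/4}+\|T_3\varphi\|_{t+21/4}+\|\varphi\|_{t-1/4}.\tag{4.6}$$

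*The constants are uniform when $(F,B)$ ranges over a compact set of such pairs in $C^\infty$ and the remainders in (4.2) are bounded.*

*Proof. Step 1.* Fix a finite set $\Xi$ of null vectors such that every homogeneous polynomial of degree two or three vanishing on $\Xi$ vanishes on the null cone.

For real $\xi\neq0$, the null vectors with $\zeta\cdot\xi\ne0$ are dense in the cone, and $R_\xi$ preserves the cone. The null vectors span $\mathbb C^d$, and the matrices $\zeta\otimes\zeta$ span the trace-free symmetric matrices. Therefore the maps
$$F\mapsto\big((\zeta\cdot\xi)\,F\cdot R_\xi\zeta\big)_{\zeta\in\Xi},\qquad E\mapsto\big((\zeta\cdot\xi)\,ER_\xi\zeta\cdot R_\xi\zeta\big)_{\zeta\in\Xi}$$
are injective, on vectors and on trace-free symmetric matrices respectively. They have left inverses that are smooth and homogeneous in $\xi$.

Composing $(T_{2,\zeta})_{\zeta\in\Xi}$ with a Fourier multiplier of order three built from the first left inverse gives an operator with symbol $F(\mathbf x)$ modulo $S^{-1}$. This proves (4.5).

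*Step 2.* Let $m_\zeta=2i(\zeta\cdot\xi)|\xi|^{-2}$. Then $t_{3,\zeta}=m_\zeta t_{2,\zeta}$ and $\partial_\xi m_\zeta=2i|\xi|^{-2}R_\xi\zeta$. By the composition formula, $\operatorname{Op}(m_\zeta)T_{2,\zeta}-T_{3,\zeta}$ has symbol
$$-i\partial_\xi m_\zeta\cdot\partial_{\mathbf x}t_{2,\zeta}=4i(\zeta\cdot\xi)|\xi|^{-6}\,ER_\xi\zeta\cdot R_\xi\zeta\mod S^{-6},$$
where $E(\mathbf x)$ is the trace-free symmetric part of $\nabla F$. The second left inverse gives

$$\|E\varphi\|_t\lesssim\|T_2\varphi\|_{t+4}+\|T_3\varphi\|_{t+5}+\|\varphi\|_{t-1}.\tag{4.7}$$

Estimates (4.5) and (4.7) control $\varphi$ near every point where $F\ne0$ or $E\ne0$.

*Step 3.* It remains to treat points $\mathbf x_0$ where $F=0$, $\nabla F=\mu I$ and $(\mu,B)\ne0$. We use an energy argument of the type known at radial points [16].

For $Y=\frac12M\mathbf y\cdot\mathbf y$, with $M$ trace-free and symmetric, (4.4) shows that $T_Y$ has symbol
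$$2i|\xi|^{-4}M\xi\cdot R_\xi F-4|\xi|^{-6}(M\xi\cdot\xi)B\mod S^{-5}.$$
Put $Y_{jl}=\frac12(y_jy_l-\delta_{jl}|\mathbf y|^2/d)$ and
$$\mathcal X=-\frac d{2(d-1)}\sum_{j,l}\operatorname{Op}(|\xi|^2\xi_j\xi_l)\,T_{Y_{jl}}.$$
Since $\xi\cdot R_\xi F=-F\cdot\xi$, the symbol of $\mathcal X$ is
$$iF\cdot\xi+2B+c(\mathbf x,\xi)\mod S^{-1}.$$
The term $c$ comes from the composition formula. It is real, homogeneous of degree zero in $\xi$, and linear in $\nabla F(\mathbf x)$ with universal coefficients. By rotation invariance, $c(\mathbf x_0,\xi)=c_d\mu$ for a constant $c_d$ depending only on $d$. (A computation gives $c_d=4-d$, but we do not need the value.)

The symmetric part of $\mathcal X_{t'}=\langle D\rangle^{t'}\mathcal X\langle D\rangle^{-t'}$ has order zero. Its principal symbol is
$$2B+c+t'\,\frac{(\nabla F)\xi\cdot\xi}{|\xi|^2}-\tfrac12\operatorname{div}F.$$
At $\mathbf x_0$ this equals $2B+\mu(t'+c_d-d/2)$, which vanishes for at most one $t'$. Choose $t'\in\{t,t+1/4\}$ for which it does not vanish. Then the symbol has a strict sign for all $\xi$ and all $\mathbf x$ near $\mathbf x_0$.

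Let $\chi$ be a cutoff supported there, and put $\Psi=\chi\langle D\rangle^{t'}\varphi$. Gårding's inequality gives
$$\|\Psi\|_{L^2}^2\lesssim|\operatorname{Re}\langle\mathcal X_{t'}\Psi,\Psi\rangle|+\|\Psi\|_{H^{-1/2}}^2.$$
The commutator $[\mathcal X_{t'},\chi]$ equals $F\cdot\nabla\chi$ modulo order $-1$. Using (4.5), we obtain
$$\|\chi\varphi\|_{t'}\lesssim\|\mathcal X\varphi\|_{t'}+\|F\varphi\|_{t'}+\|\varphi\|_{t'-1/2}\lesssim\|T_2\varphi\|_{t'+4}+\|\varphi\|_{t'-1/2}.$$

A partition of unity now gives (4.6). The non-vanishing conditions used at each point are open in $(F,B)$, so the constants are uniform on compact sets. ∎

Both $(F_x,B_x)$ and $(F_m,B_m)$ satisfy the hypothesis of the proposition. Each field is a multiple of a gradient, so its Jacobian is symmetric at its zeros. At a zero of $F_x$, (2.6) gives $\operatorname{div}F_x\ne0$. If $F_m$ and $\nabla F_m$ both vanish at an interior point, then $KU=\sigma_mW/D_m>0$ there by (2.6). In that case $B_m\ne0$ by (2.7), since $n_f\ne n_m$.

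### 4.2. Proof of Theorem 4.1: the excitation frequency

We have $\delta V_h=-G_{\tilde q_x}(\delta q_xV_h)$. With $\mathcal A=\tilde A_xG_{\tilde q_x}$ this gives
$$\delta Q_h=\delta A_xV_h-\mathcal A(\delta q_xV_h).$$
By (4.1),

$$\sum_jc_j^Y\delta Q_{h_j}=\delta F_x\cdot\nabla Y(0)+\delta B_x\,Y(0)-T_Y\delta q_x.\tag{4.8}$$

The first two terms on the right vanish for $k=2,3$. So (4.6) yields

$$\|\delta q_x\|_{s+5}\lesssim\mathcal D_{N_0}+\|\delta q_x\|_{s+19/4}.\tag{4.9}$$

We claim that $\|\delta q_x\|_{s+5}\lesssim\mathcal D_N$ for some $N\geq N_0$. If not, there is a sequence of pairs of media with $\rho_n=\|\delta q_x\|_{s+5}>n\mathcal D_n$. Along a subsequence both media converge, and $\delta q_x/\rho_n\to\varphi$ weakly in $H^{s+5}$ and strongly in $H^{s+19/4}$. The limit $\varphi$ is Lipschitz and supported in $\overline{\Omega_2}$. By (4.9) it is not zero.

Keeping the same notation for the limit media, we have
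$$\delta U/\rho_n\to U'=-G_{\tilde q_x}(\varphi U),\qquad\delta V_h/\rho_n\to r_h=-G_{\tilde q_x}(\varphi V_h).$$
These functions solve the homogeneous equation in $\mathcal C$ and are smooth up to $\partial\Omega$.

Since $\langle\delta j_x,h\rangle/\rho_n\to0$ for $h\in\mathcal H$, the function $U'$ has zero Cauchy data on $\Gamma$. So $U'=0$ in $\mathcal C$. In $\mathcal C$ the coefficients of $\delta A_x$ are linear in $\delta U$ and $\nabla\delta U$, and hence $\delta A_x/\rho_n\to0$ there. Passing to the limit in $\delta Q_h/\rho_n$ gives
$$\tilde A_xr_h=0\quad\text{in }\mathcal C,\qquad h\in\mathcal H.$$

On $\partial\Omega$ we have $r_h=\Delta r_h=0$, so (3.2) gives $(\tilde X_x+c)\partial_\nu r_h=0$. By Lemma 3.2, $\partial_\nu r_h$ vanishes near $\mathbf y_0$ for all $h$ in a subspace of finite codimension in $\mathcal H$. For such $h$, unique continuation gives $r_h=0$ in $\mathcal C$. Green's formula then gives $\int\varphi V_hV'=0$ for every smooth solution of $L_{\tilde q_x}V'=0$.

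By Lemma 2.1(a) with $\Omega'=\Omega_1$, the form of Lemma 3.4 has finite rank. Thus $\varphi=0$. This contradiction proves the claim.

It follows that $\|\delta U\|_{H^{s+7}(\Omega)}\lesssim\mathcal D_N$. We use (4.8) with $k=0,1$ in $\Omega_1$, and (2.4) outside $\overline{\Omega_2}$, to obtain

$$\|\delta q_x\|_{H^{s+5}(\Omega)}+\|(\delta U,\delta F_x,\delta B_x)\|_{H^{s+6}(\Omega)}\lesssim\mathcal D_N.\tag{4.10}$$

By (2.4),
$$\gamma_xU\nabla\delta\theta_x=\gamma_x(\nabla\delta U-\delta U\,\nabla\tilde\theta_x)-\delta F_x.$$
Since $U$ is bounded below on $\Omega_1$ and $\delta\theta_x$ has compact support, this bounds $\|\delta\theta_x\|_{s+7}$. The definitions of $q_x$ and $B_x$ then bound $\delta\sigma_x$ and $\delta b$. As $n_f\ne n_x$, we obtain the estimates for $\delta D_x$, $\delta\sigma_{x,a}$ and $\delta\sigma_{x,f}$.

### 4.3. Proof of Theorem 4.1: the emission frequency

By (2.2),
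$$\delta Z_h=-G_{\tilde q_m}(\delta q_mZ_h),\qquad\delta P_h=G_{\tilde q_x}(\tilde K\delta Z_h+\delta KZ_h-\delta q_xP_h).$$
Therefore
$$\delta S_h=\delta A_mZ_h-\mathcal A(\delta q_mZ_h)+\mathcal A'(\delta KZ_h)+E_h,$$
where now
$$\mathcal A=\tilde A_mG_{\tilde q_m}+\tilde A_xG_{\tilde q_x}\tilde KG_{\tilde q_m},\qquad\mathcal A'=\tilde A_xG_{\tilde q_x},\qquad E_h=\delta A_xP_h-\mathcal A'(\delta q_xP_h).$$
By (4.10), $\|E_h\|_{H^{s+6}(\Omega)}\le C_h\mathcal D_N$. The second term of $\mathcal A$ has order $-3$, so $\mathcal A$ satisfies (4.2) with $(F,B)=(\tilde F_m,\tilde B_m)$.

Define $T_Y$ and $T_Y'$ from $\mathcal A$ and $\mathcal A'$, using the solutions $Z_{h_j}$. Then

$$\big\|\delta F_m\cdot\nabla Y(0)+\delta B_m\,Y(0)-T_Y\delta q_m+T_Y'\delta K\big\|_{s+6}\lesssim\mathcal D_N.\tag{4.11}$$

We first show that $\delta K$ is smoother than $\delta q_m$, up to the data. Put $t=s+1/4$ and
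$$M=\mathcal D_N+\|\delta q_m\|_{t-1}+\|\delta K\|_t.$$
From (4.11) with $k=2$, together with (4.3) for $T'_Y$ and (4.5), we get $\|\tilde F_m\delta q_m\|_t\lesssim M$. Then (4.11) with $k=0,1$ and (4.3) give
$$\|\delta B_m\|_{t+1}+\|\delta F_m\|_{t+2}\lesssim M.$$

Next, $\delta W=G_{\tilde q_m}(-\delta q_mW+\delta KU+\tilde K\delta U)$. The principal symbol of $\tilde F_m\cdot\nabla G_{\tilde q_m}$ is linear in $\tilde F_m$, so
$$\|\delta W\|_{t+1}+\|\tilde F_m\cdot\nabla\delta W\|_{t+1}\lesssim M.$$
By (2.5),

$$\gamma_mW\nabla\delta\theta_m=\gamma_m(\nabla\delta W-\delta W\,\nabla\tilde\theta_m)-\delta F_m,\tag{4.12}$$

and hence $\|\tilde F_m\cdot\nabla\delta\theta_m\|_{t+1}\lesssim M$. Subtracting the identities (2.7) for the two media now gives $\|\delta K\|_{t+1}\lesssim M$.

On the other hand, (4.11) with $k=2,3$, together with (4.3) and (4.6), gives
$$\|\delta q_m\|_s\lesssim\mathcal D_N+\|\delta K\|_{s+5/4}+\|\delta q_m\|_{s-1/4}.$$
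Combining the last two estimates, we find

$$\|\delta q_m\|_s+\|\delta K\|_{s+1}\lesssim\mathcal D_N+\|\delta q_m\|_{s-1/4}+\|\delta K\|_{s+1/4}.\tag{4.13}$$

We claim that the last two terms can be dropped if $N$ is increased. If not, there are pairs of media for which the left side, called $\rho_n$, exceeds $n\mathcal D_n$. Along a subsequence the media converge and
$$(\delta q_m,\delta K)/\rho_n\to(\varphi_1,\varphi_2),$$
strongly in the norms on the right of (4.13). The limits are Lipschitz, supported in $\overline{\Omega_2}$, and not both zero. By (4.10), the differences at the excitation frequency are $o(\rho_n)$.

The limit of $\delta W/\rho_n$ solves the homogeneous equation in $\mathcal C$ and has zero Cauchy data on $\Gamma$. So it vanishes in $\mathcal C$, and $\delta A_m/\rho_n\to0$ there. For $h\in\mathcal H$, the limits of $\delta Z_h/\rho_n$ and $\delta P_h/\rho_n$ are
$$r_h=-G_{\tilde q_m}(\varphi_1Z_h),\qquad\pi_h=G_{\tilde q_x}(\tilde Kr_h+\varphi_2Z_h).$$
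They satisfy
$$\tilde A_mr_h+\tilde A_x\pi_h=0\quad\text{in }\mathcal C.$$

Both functions and their Laplacians vanish on $\partial\Omega$. By (3.2), the relations (3.4) hold with $\partial_\nu r_h,\partial_\nu\pi_h$ in place of $R_1,R_2$. By Lemma 3.2, both normal derivatives vanish near $\mathbf y_0$ for $h$ in a subspace of finite codimension in $\mathcal H$. For such $h$, unique continuation gives first $r_h=0$ and then $\pi_h=0$ in $\mathcal C$.

As in Section 4.2, Lemmas 2.1(a) and 3.4 applied to $r_h$ give $\varphi_1=0$. Then $\pi_h=G_{\tilde q_x}(\varphi_2Z_h)$, and the same lemmas give $\varphi_2=0$. This contradiction proves
$$\|\delta q_m\|_s+\|\delta K\|_{s+1}\lesssim\mathcal D_N.$$

It follows that $\|\delta W\|_{s+2}+\|\delta F_m\|_{s+1}\lesssim\mathcal D_N$. By (4.12), $\|\delta\theta_m\|_{s+2}\lesssim\mathcal D_N$. The definitions of $q_m$ and $K$ now give the estimates for $\delta D_m$, $\delta\sigma_{m,a}$ and $\delta\kappa$. ∎

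**Remark 4.3.** Step 1 of Section 3.3 and Section 4.2 use neither the emission data nor the assumption $\kappa\not\equiv0$. With $\sigma_{x,f}=0$ they apply to ultrasound modulated optical tomography without fluorescence. There they give global uniqueness for the diffusion and absorption coefficients from one Morse illumination, and Lipschitz stability when a boundary layer is known. This should be compared with the local results of [6].

## 5. Conclusion

In diffusive fUMOT, the currents of one illumination determine the fluorophores, the background at both frequencies and the elasto-optical constants, up to the ambiguities built into the model. Mean arrival times add the lifetime. When the constants and a layer near the boundary are known, finitely many detectors on any patch give Lipschitz stability, regardless of the critical points of the photon densities.

Several questions remain open. We have not treated rough coefficients, or the values $n_x=1/2$ and $n_m=1/2$, at which the ultrasound does not modulate the diffusion. We have not proved stability without the known layer. Finally, $N$ and $C$ in Theorem 4.1 come from compactness and are not explicit, and we do not claim that the loss of derivatives is optimal.
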